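\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\db}{\bar\partial}

\title{The conformal spectrum of the torus: an exact formula, a symmetry theorem, and the third and fourth eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a two-dimensional conformal torus and let $\lambda_k^c(T)$ be the supremum of the $k$-th Laplace eigenvalue over its conformal metrics of area one. For every $T$ and every $k$, we express $\lambda_k^c(T)$ as the value of a lattice point problem for bordered Riemann surfaces spread over the dual torus. We show moreover that $\lambda_k^c(T)$ is always approached by metrics invariant under the elliptic involution.

Using this symmetry, we bound $\lambda_3^c$ and $\lambda_4^c$ in terms of a Willmore energy. This proves the bound conjectured by Kao, Lai and Osting for $k=3,4$ on an explicit region of moduli space containing the square and equilateral tori, and gives the exact values $4\pi^2+16\pi$ and $4\pi^2+24\pi$ for the square torus. The full conjecture is not settled.
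\end{abstract}

{\bf Mathematics Subject Classification}: 58J50, 58E11, 35P15, 58E20.

{\bf Keywords}: conformal spectrum, torus, harmonic map, Fermi curve, Willmore energy.

\section{Introduction and statement of results}

For a metric $g$ on a closed connected surface, let $0=\lambda_0(g)<\lambda_1(g)\le\lambda_2(g)\le\cdots$ be the eigenvalues of the Laplacian. Colbois and El Soufi [CE] introduced the conformal eigenvalue $\lambda_k^c$, the supremum of $\lambda_k(g)$ over the metrics of area one in a conformal class, and the topological eigenvalue $\lambda_k^{top}(\gamma)$, the supremum over all such metrics in genus $\gamma$. Both are finite [K], and it is proved in [CE] that
\begin{equation}\label{ce}
\lambda_{k+1}^c\ge\lambda_k^c+8\pi .
\end{equation}
The whole sequence is known for the sphere [KNPP1] and the projective plane [Kp]. In both cases the proof uses the quantization of the energy of harmonic spheres, which fails in genus one.

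For the torus, Kao, Lai and Osting [KLO] conjectured that
\begin{equation}\label{klo}
\lambda_k^{top}(1)=\frac{8\pi^2}{\sqrt3}+8\pi(k-1).
\end{equation}
Write $T_{a,b}=\C/(\Z+(a+ib)\Z)$, where $0\le a\le\frac12$ and $b\ge\sqrt{1-a^2}$. The following results are known.
\begin{itemize}
\item Formula (\ref{klo}) holds for $k=1$ (Nadirashvili [N]). The maximizers of $\lambda_1$ have been identified in every conformal class ([EIR], [Mo], [Mu]).
\item It holds for $k=2$ (Pigazzini [Pi]). Kang [Ka] computed $\lambda_2^c(T_{a,b})$ when $a^2+b^2=1$.
\item For all $k$, Kang [Ka] proved $\lambda_k^c(T_{a,b})\le8\pi k+(2\pi^2/b)\lceil k/2\rceil$.
\end{itemize}

Our first result concerns all $k$ and all conformal classes. Write $T=\C/\Gamma$, scaled to have area one. Let
$$\Gamma^*=\{\ell\in\C:\ {\rm Re}(\bar\ell\gamma)\in2\pi\Z\ \hbox{ for all }\gamma\in\Gamma\},\qquad \hat T=\C/\Gamma^*,$$
so that $\hat T$ has area $4\pi^2$. A {\it symmetric quadrature surface} over $\hat T$ is a compact connected Riemann surface $\bar X$, with interior $X$ and nonempty boundary, together with
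\begin{itemize}
\item[-] a holomorphic involution $\sigma$ and a point $P\in X$ fixed by $\sigma$;
\item[-] a nonconstant holomorphic map $h:\bar X\to\hat T$ with $h\circ\sigma=-h$ and $h(P)=0$;
\item[-] a function $w:\bar X\setminus\{P\}\to\C$, vanishing on $\partial X$, such that the locally defined function $s=w+\bar h$ is holomorphic away from $P$ and has a simple pole at $P$.
\end{itemize}
We denote by $\mathcal A(X)$ the Euclidean area of the image of $h$, and by $n(X)$ the number of zeros of $h$ in the interior, both counted with multiplicity.

The simplest example is the disc $|h|\le R$, with $s=R^2/h$. Then $\mathcal A=\pi R^2$, and $n$ is the number of points of $\Gamma^*$ in the open disc. Discs thus describe the spectrum of the flat metric. General quadrature surfaces describe the conformal spectrum.

\medskip
{\bf Theorem A} {\it For every conformal torus $T$ and every $k\ge1$,
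$$\lambda_k^c(T)=8\pi k+\sup_{n(X)\le k}\Big(\frac{\mathcal A(X)}{\pi}-8\pi\,n(X)\Big)_+ ,$$
where $X$ runs over the symmetric quadrature surfaces over $\hat T$.}

\medskip
{\bf Corollary 1} {\it Conjecture (\ref{klo}) holds for all $k$ if and only if every symmetric quadrature surface over every torus satisfies}
$$\frac{\mathcal A(X)}{{\rm Area}(\hat T)}\le 2\,n(X)+\frac{2\pi}{\sqrt3}-2 .$$

For symmetric convex domains of the plane, the same inequality with right-hand side $2n+2$ is the theorem of Minkowski and van der Corput.

The proof of Theorem A also shows that nothing is lost by imposing a symmetry on the metrics.

\medskip
{\bf Theorem B} {\it For every conformal torus $T$ and every $k\ge1$, $\lambda_k^c(T)$ is the supremum of $\lambda_k$ over the conformal metrics of area one which are invariant under $z\mapsto-z$.}

\medskip
The symmetry lets us pass beyond the second eigenvalue, where the sharp estimates obtained by folding in [Pi] and [Ka] stop. Put $d=a(1-a)$ and
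$$W(a,b)=\pi^2\Big(b+\frac{1+2d}{b}-\frac{3d^2}{b^3}\Big).$$
This is the Willmore energy of the homogeneous conformal embedding of $T_{a,b}$ in $\mathbb S^5$.

\medskip
{\bf Theorem C} {\it For $k=3$ and $k=4$, and for every $(a,b)$,}
$$\lambda_k^c(T_{a,b})\le2W(a,b)+8\pi(k-1).$$

We have the factorization
$$W(a,b)-\frac{4\pi^2}{\sqrt3}=\frac{\pi^2}{b^3}\,\big(b-\sqrt3(1-a)\big)\big(b-\sqrt3a\big)\Big(b^2-\frac b{\sqrt3}-d\Big),$$
whose last two factors are nonnegative on the moduli space. This gives:

\medskip
{\bf Corollary 2} {\it If $b\le\sqrt3(1-a)$, then $\lambda_k^c(T_{a,b})\le8\pi^2/\sqrt3+8\pi(k-1)$ for $k=3,4$.}

\medskip
For the square torus, $2W=4\pi^2$ is the first eigenvalue of the flat metric. By (\ref{ce}), Theorem C is then sharp.

\medskip
{\bf Corollary 3} {\it The square torus satisfies $\lambda_3^c=4\pi^2+16\pi$ and $\lambda_4^c=4\pi^2+24\pi$.}

\medskip
These results fall short of (\ref{klo}). For $k=3,4$, Corollary 2 and Kang's estimate leave the classes with
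$$\sqrt3(1-a)<b<\frac{\sqrt3\,\pi}{2(\pi-\sqrt3)}=1.930\ldots$$
For $k\ge5$, what we contribute to (\ref{klo}) is the reduction given by Theorems A and B.

Several ideas below come from earlier work. The link between maximal metrics and harmonic maps is developed in [N], [Pe] and [KNPP2], and Lemma \ref{harm} adapts the truncated maximization of [GNS] and [KNPP2]. Spectral curves of harmonic tori go back to Hitchin [Hi], and their description as Fermi curves is studied by Krichever and Nekrasov [KN]. The construction of Section 3 is a Hardy space version of that of Veselov and Novikov [VN]. Quadrature surfaces over the plane were considered by Sakai [S], and Lemma \ref{trace} extends an inequality of Li and Yau [LY] to pairs of surfaces.

\section{Preliminary results}

The upper bound in Theorem A is obtained in two steps. We replace a metric by the energy density of a harmonic map, and then take for $X$ one half of the Fermi curve of this density. We control the Morse index along a whole segment of flat line bundles, which spares us any study of the singularities of that curve.

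We write $\Delta=-4\partial\db$ and, for a bounded real function $V$,
$$Q_V(u)=\int\big(|du|^2-V|u|^2\big).$$
A function $u$ on $\C$ has {\it multiplier} $\rho$ if $u(z+\gamma)=\rho(\gamma)u(z)$ for $\gamma\in\Gamma$. Every character $\rho$ can be written as
$$\rho_{h,s}(\gamma)=\exp\tfrac i2(s\gamma+h\bar\gamma),$$
where $(h,s)\in\C^2$ is unique up to adding $(\ell,\bar\ell)$ with $\ell\in\Gamma^*$. So $\rho$ is described by $h\in\hat T$ and $w=s-\bar h\in\C$, and it is unitary exactly when $w=0$.

For $\chi\in\hat T$, let $N(V,\chi)$ be the number of negative eigenvalues of $\Delta-V$ on functions with the unitary multiplier $\chi$, and put $N(V)=N(V,0)$. We call $\rho$ a {\it Floquet multiplier} if $\Delta u=Vu$ has a nonzero solution with multiplier $\rho$. These form a closed set. We assume that $\Gamma$ contains a nonzero real number, and $I$ denotes a short real segment $[0,\varepsilon]\subset\hat T$.

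If $V\ge0$ is smooth and nonzero and $N(V)\le k$, the min-max principle gives
\begin{equation}\label{pot}
\liminf_{\delta\to0^+}\lambda_k\big((V+\delta)|dz|^2\big)\ge1,\qquad\hbox{hence}\qquad\int_TV\le\lambda_k^c(T).
\end{equation}
By approximation, the second inequality holds for bounded $V\ge0$. We also use the following form of the theorem on the sphere ([KNPP1], combined with [KNPP2, Theorem 2.7]; see also [GNS]).

\medskip
(S) {\it If $U$ is a bounded real function on $\mathbb S^2$ and $\Delta-U$ has at most $i$ negative eigenvalues, then $\int U\le8\pi i$.}

\medskip
The next lemma is an argument of Kang [Ka].

\begin{lemma}\label{cut}
Suppose that $Q_V$ has Dirichlet index at most $i$ on a plane domain, and let $0\le\eta\le1$ be smooth with compact support in it. Then $\int\eta^2V\le8\pi i+\int|d\eta|^2$.
\end{lemma}

\noindent{\it Proof:} Put $U=\eta^2V-\eta\Delta\eta$. For $v$ on the Riemann sphere,
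$$Q_V(\eta v)=\int\big(\eta^2|dv|^2-Uv^2\big)\le Q_U(v).$$
So $Q_U$ has index at most $i$, and (S) applies. \hfill$\Box$

\begin{lemma}\label{floq}
Let $V$ be bounded on $T$.

(i) Only finitely many $\chi\in I$ are Floquet multipliers.

(ii) Let $h(t)$ be holomorphic at $t=0$, let $s(t)$ have a pole there, and suppose that $\rho_{h(t),s(t)}$ is a Floquet multiplier for all small $t\ne0$. Then $h(0)\in\Gamma^*$. If we normalize $h(0)=0$, then $h$ is a convergent power series in $1/s$ which depends only on $V$, and $hs\to\int_TV$.
\end{lemma}

\noindent{\it Proof:} In Fourier series, $\Delta$ acts on functions with multiplier $\rho_{h,s}$ by the numbers $(h+\ell)(s+\bar\ell)$, $\ell\in\Gamma^*$.

(i) We have ${\rm Re}\,\Gamma^*=c\Z$ for some $c>0$. For $h=s=c/2+iy$, all these numbers have imaginary part at least $c|y|$ in modulus. So $\Delta-V$ is invertible for large $y$, and the analytic Fredholm theorem applies on the line $h=s$.

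(ii) Consider large $s$ with $\bar s$ at a fixed positive distance from $\Gamma^*$. Whenever $|h+\ell|$ is bounded below, $|(h+\ell)(s+\bar\ell)|\ge c'|s|$. If $h(0)\notin\Gamma^*$, this holds for all $\ell$ and $\Delta-V$ is invertible, a contradiction.

For $h$ in a small fixed disc about $0$, the bound holds for all $\ell\neq0$. Eliminating these modes, the Floquet condition becomes $hs=\int V+O(1/|s|)$, with an error holomorphic in $h$. By Rouch\'e's theorem it has exactly one solution $h$ in that disc. Thus all determinations of the Puiseux series $h(1/s)$, for all germs as in the statement, agree on an unbounded open set. They therefore coincide. \hfill$\Box$

\medskip
A map $\Phi:\C\to\mathbb S^n$ is {\it equivariant} if $\Phi(z+\gamma)=R_\gamma\Phi(z)$ for an orthogonal representation $R$ of $\Gamma$.

\begin{lemma}\label{harm}
Let $V_0\ge0$ be bounded and nonzero, with $N(V_0,\chi)\le k$ for all $\chi\in I$. There are an integer $0\le i\le k$ and a smooth equivariant harmonic map $\Phi$, possibly constant, such that $V=|d\Phi|^2$ satisfies
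$$\int V_0\le\int V+8\pi i,\qquad N(V,\chi)\le k-i\quad\hbox{for all }\chi\in I .$$
\end{lemma}

\noindent{\it Proof:} {\it Step 1: a truncated problem.} For large $M$, maximize $\int V$ subject to $0\le V\le M$ and $N(V,\cdot)\le k$ on $I$. A maximizer $V_M$ exists by weak$^*$ compactness, and $\int V_0\le\int V_M\le\lambda_k^c(T)$.

Let $\mathcal C$ be the convex hull of the functions $|u|^2$, where $u$ is a solution of $\Delta u=V_Mu$ of norm one with multiplier in $I$. By Lemma \ref{floq}(i), $\mathcal C$ is compact and finite-dimensional.

We claim that no $U$ with $0\le V_M+U\le M$ satisfies both $\int U>0$ and $\int Uf<0$ for all $f\in\mathcal C$. If $\int U>0$, maximality gives $t_j\downarrow0$ and $\chi_j\in I$ with $N(V_M+t_jU,\chi_j)>k$. The $(k+1)$-st eigenvalue of $\Delta-V_M-tU$ with multiplier $\chi_j$ then has a negative derivative at some $t\in(0,t_j)$, and is $O(t_j)$ there. This derivative is $-\int U|u_j|^2$ for a unit eigenfunction $u_j$. A limit of the $|u_j|^2$ gives $f\in\mathcal C$ with $\int Uf\ge0$, proving the claim.

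By the minimax theorem, there are $\alpha\in[0,1]$ and $f\in\mathcal C$ with $\int U(\alpha-(1-\alpha)f)\le0$ whenever $0\le V_M+U\le M$. Here $\alpha\ne1$, since $V_M\not\equiv M$. Also $\alpha\neq0$: otherwise the solutions making up $f$ would vanish on $\{V_M>0\}$, hence be harmonic, hence be zero.

After scaling, we obtain a vector $\Phi_M$ of solutions with multipliers in $I$ such that, almost everywhere, $|\Phi_M|\ge1$ on $\{V_M<M\}$ and $|\Phi_M|\le1$ on $\{V_M>0\}$. The function $|\Phi_M|^2$ is subharmonic where it exceeds $1$. Consequently $|\Phi_M|\le1$ everywhere, with equality outside a subset of $T$ of measure $O(1/M)$. Moreover $\int|d\Phi_M|^2\le\int V_M$.

{\it Step 2: the limit map.} Write $\Phi_M=e^{i({\rm Re}\,z)A_M}\Psi_M$, with $\Psi_M$ periodic and $A_M$ Hermitian with spectrum in $I$. List the vectors $A_M^j\hat\Psi_M(\ell)$, $j\ge0$, $\ell\in\Gamma^*$, in a fixed order. Embed the target isometrically in $\ell^2$ so that the $m$-th vector lies in $\C^m$.

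Along a subsequence all these vectors converge. By the $H^1$ bound, $\Phi_M$ converges strongly in $L^2_{loc}$ and weakly in $H^1_{loc}$ to a map $\Phi=e^{i({\rm Re}\,z)A}\Psi$ with $|\Phi|=1$. Here $\Psi$ is periodic and $A$ is self-adjoint with spectrum in $I$.

The identities ${\rm div}(\Phi^j\,d\Phi^l-\Phi^l\,d\Phi^j)=0$ between real coordinates pass to the limit, so $\Phi$ is weakly harmonic. It is smooth by H\'elein's argument [He], which does not depend on the dimension of the sphere. Indeed, Wente's inequality for each coordinate, squared and summed, gives continuity with values in $\ell^2$, and the usual bootstrap follows.

Thus $\Delta\Phi=V\Phi$, with $V=|d\Phi|^2$ smooth. By the spectral theorem and Lemma \ref{floq}(i), $\Psi$ takes its values in finitely many eigenspaces of $A$. The solutions with a given multiplier form a finite-dimensional space, so $\Phi$ maps into a finite-dimensional sphere.

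{\it Step 3: mass and index.} We may assume that $V_M$ converges to a measure $\mu$. Since $V_M|\Phi_M|^2-|d\Phi_M|^2=\frac12\Delta|\Phi_M|^2\to0$ as distributions, we have $\mu\ge V$.

We may also assume that, on each disc of a countable base, the Dirichlet index of $Q_{V_M}$ is eventually constant. Let $i(x)$ be the least of these limits over the discs containing $x$, and put $i=\sum_x i(x)$. Using disjoint discs, we see that $i\le k$. Lemma \ref{cut} with logarithmic cutoffs gives $\mu(\{x\})\le8\pi i(x)$.

If $i(x)=0$ and $\eta$ is supported near $x$, then $Q_{V_M}(\eta\Phi-\eta\Phi_M)\ge0$ for large $M$. The equation for $\Phi_M$ shows that $Q_{V_M}(\eta\Phi_M)$ and $Q_{V_M}(\eta\Phi_M,\eta\Phi)$ both tend to $\int|d\eta|^2$. On the other hand,
$$Q_{V_M}(\eta\Phi)=\int|d\eta|^2+\int\eta^2(V-V_M).$$
Hence $\mu\le V$ near $x$, and so $\int V_0\le\mu(T)\le\int V+8\pi i$.

Finally, points have zero capacity. A maximal negative subspace of $Q_V$ can therefore be chosen smooth and vanishing near the points where $i(x)>0$. It is negative for $Q_{V_M}$ when $M$ is large. Adding the negative subspaces of small discs about those points gives $N(V,\chi)+i\le k$. \hfill$\Box$

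\medskip
For a quadrature surface, the function $w$ is determined by $h$, so $w\circ\sigma=-w$. Since $dh\wedge ds=0$, we have $dh\wedge d\bar h=d(w\,dh)$. With the branch $h(P)=0$, Stokes' theorem gives
\begin{equation}\label{area}
\mathcal A(X)=\pi\lim_{x\to P}h(x)s(x).
\end{equation}
In particular, $P$ is a simple zero of $h$.

\begin{lemma}\label{curve}
Let $\Phi$ be a smooth equivariant harmonic map and $V=|d\Phi|^2$. Suppose that $N(V,\chi)\le k$ for all $\chi\in I$. Then either $\int V\le8\pi k$, or there is a symmetric quadrature surface with $\mathcal A(X)=\pi\int V$ and $n(X)\le k$.
\end{lemma}

\noindent{\it Proof:} {\it Step 1: flat connections.} Let $E=\C\Phi\oplus\Phi^\perp$ be the complexification of the flat bundle defined by $R$. Write its connection as $D+A'+A''$. Here $D$ preserves the splitting, $A'$ and $A''$ are off-diagonal of types $(1,0)$ and $(0,1)$, and $A'\Phi=\partial\Phi$, $A''\Phi=\db\Phi$. As $\Phi$ is harmonic, the complex orthogonal connections
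$$\nabla_\lambda=D+\lambda^{-1}A'+\lambda A'',\qquad\lambda\in\C^*,$$
are flat. They are unitary for $|\lambda|=1$.

If $\psi=u\Phi+v$ is $\nabla_\lambda$-parallel, then $\partial u=\lambda^{-1}(v,\partial\Phi)$ and $D''v=-\lambda u\,\db\Phi$, where $(\,,)$ is the bilinear product. Since $D''\partial\Phi=0$, it follows that $\Delta u=Vu$. If $u\equiv0$, then $\psi$ is $D$-parallel and has constant length. Thus $u\not\equiv0$ whenever $\psi\neq0$ has a non-unitary multiplier.

Let $\mathbb E=\bigoplus_{m\in\Z}E_m$ be the Hilbert sum in which $E_m=\C\Phi$ for even $m$ and $E_m=\Phi^\perp$ for odd $m$. Set
$$(\nabla\mathbf s)_m=Ds_m+A's_{m-1}+A''s_{m+1}.$$
The transform $\mathbf s\mapsto\sum s_m\lambda^{-m}$, $|\lambda|=1$, turns $\nabla$ into $\nabla_\lambda$. So $\nabla$ is flat and unitary, and
\begin{equation}\label{boch}
\int_T|\nabla'\mathbf s|^2=\int_T|\nabla''\mathbf s|^2
\end{equation}
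for sections with a unitary multiplier $\chi$.

The operator $\nabla''$ preserves $\mathbb E_-=\bigoplus_{m<0}E_m$. Let $\mathcal K_\chi$ be the space of $H^1$ sections $\mathbf s=(s_m)_{m\ge0}$ with multiplier $\chi$ such that $\nabla''\mathbf s$ lies in $\mathbb E_-$. We need two facts.

(a) If $\mathbf s\in\mathcal K_\chi$ and $s_0=u\Phi$, then $Q_V(u)\le0$. Indeed, $\nabla''\mathbf s=u\,\db\Phi\in E_{-1}$ and $(\nabla'\mathbf s)_0=\partial u\,\Phi$. Apply (\ref{boch}), recalling that $V=4|\db\Phi|^2$.

(b) If $u\,\db\Phi\in E_{-1}$ equals $-\nabla''f$ for a section $f$ of $\mathbb E_-$, then $Q_V(u)\ge0$. Indeed, $\mathbf s=u\Phi+f$ satisfies $\nabla''\mathbf s=\db u\,\Phi$ and $(\nabla'\mathbf s)_1=u\,\partial\Phi$.

{\it Step 2: the spectral curve.} Consider the pairs $(\lambda,\rho)$ for which $\nabla_\lambda$ has a nonzero parallel section with multiplier $\rho$. They form an analytic curve, finite over $\C^*$. Let $\Sigma$ be its normalization. We claim that $\Sigma$ is compactified by adding finitely many points.

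The operators $\nabla_\lambda''+\frac i2h$ on $E$ form a holomorphic Fredholm family of index zero, defined also at $\lambda=0$. For $|\lambda|=1$, holomorphic sections with a unitary multiplier are parallel, so these operators are invertible for all but finitely many $h\in\hat T$. The locus of non-invertibility is therefore an analytic curve in $\C\times\hat T$. Its non-vertical components are finite over $\C$ and contain the image of $\Sigma$. So, near $\lambda=0$, the branches of $h$ on $\Sigma$ are holomorphic in a root of $\lambda$.

For $|\lambda|\le1$, a parallel section satisfies $|d\log|\psi||\le C/|\lambda|$, which gives $|w|\le C'/|\lambda|$. Over each branch of $h$, the symmetric functions of the values of $s$ thus have at most a pole. So $s$ is meromorphic in a root of $\lambda$. The same holds at $\lambda=\infty$ with $h$ and $s$ exchanged. This proves the claim.

{\it Step 3: the case of constant multipliers.} Suppose that $\rho$ is constant on each component of $\Sigma$. For $\chi$ outside a finite set, $\nabla''$ is then an isomorphism from $H^1$ sections to $L^2$ sections of $\mathbb E$. Its restriction to $\mathbb E_-$ is injective, with closed range of codimension $r=\dim\mathcal K_\chi$. By the stability of the semi-Fredholm index, $r$ does not depend on $\chi$.

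The map $\mathbf s\mapsto u$ is injective on $\mathcal K_\chi$, since $u=0$ gives $\nabla''\mathbf s=0$. Choose $\chi\in I$, outside the finite set, which is not a Floquet multiplier. Then (a) gives $r\le k$. By (b), $N(V,\chi)\le k$ outside the finite set, and hence for all $\chi\in\hat T$ by semicontinuity.

It follows that $Q_V$ has index at most $kL^2$ on $\C/L\Gamma$ for every positive integer $L$. Lemma \ref{cut}, applied on a fundamental parallelogram, gives $(L-2)^2\int V\le8\pi kL^2+O(L)$. Thus $\int V\le8\pi k$.

{\it Step 4: the surface $X$.} Otherwise, let $C$ be a compactified component on which $\rho$ is nonconstant. The function $w$ is harmonic, not identically zero, and vanishes over $|\lambda|=1$. So it has poles over both $0$ and $\infty$.

Off these poles, $\rho$ is a proper holomorphic map to the character group $(\C^*)^2$. Its image is an irreducible analytic curve, which consists of Floquet multipliers by Step 1. By Lemma \ref{floq}(ii), all poles over $0$ give one and the same end of this curve, with coordinate $1/s$. Likewise, the poles over $\infty$ give a single end, with coordinate $1/h$. Let $\mathcal F$ be the normalization of the image, compactified by the two corresponding points $P$ and $P'$. Then $C\to\mathcal F$ is a finite branched covering.

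Since $\nabla_\lambda$ is orthogonal, $\rho^{-1}$ is a Floquet multiplier along with $\rho$. The series of Lemma \ref{floq}(ii) is therefore odd. So $\rho\mapsto\rho^{-1}$ induces a holomorphic involution $\sigma$ of $\mathcal F$ fixing $P$. The map $\rho\mapsto\bar\rho^{-1}$ fixes the image of $\{|\lambda|=1\}$. It thus induces an antiholomorphic involution of $\mathcal F$ which commutes with $\sigma$, and whose fixed set $\mathcal F_\R$ contains that image.

The number of preimages in $\{|\lambda|<1\}$ is locally constant on $\mathcal F\setminus\mathcal F_\R$. It is positive at $P$ and zero at $P'$. So $\mathcal F_\R$ divides $\mathcal F$ into two halves. The half $X$ containing $P$ is a symmetric quadrature surface, and each of its points has a preimage with $|\lambda|<1$. By (\ref{area}) and Lemma \ref{floq}(ii), $\mathcal A(X)=\pi\int V$.

{\it Step 5: counting zeros.} Let $n=n(X)$. For all but countably many small $\chi\in I\setminus\{0\}$, $\chi$ is not a Floquet multiplier, and there are points $x_1,\dots,x_n\in X$ with $h(x_j)=\chi$ which have distinct values $w_j=w(x_j)$ and have preimages with $0<|\lambda_j|<1$. The $w_j$ are nonzero, since $\chi$ is not a Floquet multiplier.

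Let $\psi_j$ be corresponding parallel sections, and write $e^{-iw_jz/2}\psi_j=u_j\Phi+v_j$. This section has multiplier $\chi$ and is killed by $\nabla''_{\lambda_j}$. Hence
$$(u_j\Phi,\ \lambda_jv_j,\ \lambda_j^2u_j\Phi,\ \lambda_j^3v_j,\dots)\in\mathcal K_\chi .$$
By (a), $Q_V\le0$ on the span of the $u_j$. These functions are nonzero and satisfy $(\Delta-V)u_j=2iw_j\db u_j$. As $\db$ is invertible for the multiplier $\chi$ and the $w_j$ are distinct, they are linearly independent. Since $\Delta-V$ has no kernel for this multiplier, $n\le N(V,\chi)\le k$. \hfill$\Box$

\medskip
The last lemma is needed only for Theorem C. For a conformal map $F$ into a unit sphere, possibly branched, with mean curvature vector $H$, put $W(F)=\frac12\int(1+|H|^2)|dF|^2$.

\begin{lemma}\label{trace}
Let $F_j:T\to\mathbb S^{n_j-1}$, $j=1,2$, be smooth branched conformal immersions, and put $Y\eta=(\eta_1F_1,\eta_2F_2)$ for $\eta\in\R^2$. Let $L\in O(n_1+n_2,2)$ and let $v\in\R^2$ be a unit vector. If smooth maps $G$ and $\eta$ on $T$ satisfy $L(Y\eta,\eta)=(G,v)$, then
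$$\int_T|dG|^2\le2W(F_1)+2W(F_2).$$
\end{lemma}

\noindent{\it Proof:} Write $\R^{n_1+n_2,2}=\R^{n_1,1}\oplus\R^{n_2,1}$, $\hat F_j=(F_j,1)$ and $e_j=|dF_j|^2$. The $\hat F_j$ are null, so $|dG|^2=\sum\eta_j^2e_j$.

Let $L_0$ be the $\R^2$-component of $L$, and let $S$ be the $2\times2$ matrix with columns $L_0\hat F_j$. It is invertible, because $\ker L_0$ contains no nonzero null vector. We have $\eta=S^{-1}v$.

Fix a point of $T$, and let $t^i$ be the rows of $S^{-1}L_0$. The Lorentzian square of $t^i$ is minus the squared length of the $i$-th row of $S^{-1}$, so $\eta_i^2\le-\langle t^i,t^i\rangle$. Since $t^i(\hat F_j)=\delta_{ij}$, the restriction of $t^i$ to the $j$-th summand has the form
$$(y,y_0)\mapsto\alpha_{ij}\cdot y+(\delta_{ij}-\alpha_{ij}\cdot F_j)y_0 .$$
Let $\alpha_{ij}^T$ be the component of $\alpha_{ij}$ tangent to the surface $F_j$, and $\alpha_{ij}^N$ its component normal to the surface in the sphere. Computing $\langle t^i,t^i\rangle$ gives
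\begin{equation}\label{t1}
\eta_i^2\le1-2\alpha_{ii}\cdot F_i-|\alpha_{ii}^N|^2-\sum_j|\alpha_{ij}^T|^2 .
\end{equation}
Next, $(S^{-1}dS)_{ij}=\alpha_{ij}\cdot dF_j$ and $-\Delta F_j=e_j(H_j-F_j)$. Therefore
\begin{equation}\label{t2}
-\Delta\log|\det S|=\sum_ie_i\,\alpha_{ii}\cdot(H_i-F_i)-\sum_{i,j}\langle\alpha_{ij}\cdot dF_j,\ \alpha_{ji}\cdot dF_i\rangle .
\end{equation}
By conformality, $|\alpha_{ij}\cdot dF_j|^2=\frac12e_j|\alpha_{ij}^T|^2$. The last sum is thus at most
$$\tfrac12\sum_{i,j}\sqrt{e_ie_j}\,|\alpha_{ij}^T||\alpha_{ji}^T|\le\tfrac12\sum_{i,j}e_i|\alpha_{ij}^T|^2 .$$
Combining this with (\ref{t1}) and (\ref{t2}), we obtain
$$\tfrac12|dG|^2+\Delta\log|\det S|\le\tfrac12\sum_ie_i\big(1-|\alpha_{ii}^N|^2-2\alpha_{ii}^N\cdot H_i\big)\le\tfrac12\sum_ie_i\big(1+|H_i|^2\big).$$
Integration over $T$ finishes the proof. \hfill$\Box$

\section{Proof of the theorems}

For an even potential $V$, let $N^+(V)$ and $N^-(V)$ be the indices of $Q_V$ on even and on odd functions. All three theorems rest on the following construction.

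\paragraph{Construction:} {\it To every symmetric quadrature surface $X$ we associate a smooth even function $V\ge0$ on $T$ such that}
\begin{equation}\label{model}
\int V=\frac{\mathcal A(X)}\pi,\qquad N(V)\le n(X),\qquad N^+(V)\le\frac{n(X)+1}2 .
\end{equation}

{\it A Hilbert space.} We apply the Mittag-Leffler and Weierstrass theorems on a slightly larger open surface and on its quotient by $\sigma$. They provide:
\begin{itemize}
\item[-] a meromorphic function $\zeta$ on $\bar X$ with $\zeta\circ\sigma=-\zeta$, whose only pole is $P$, and such that $\zeta-s$ is holomorphic near $P$;
\item[-] a $\sigma$-invariant meromorphic form $\Omega$ without zeros, whose poles are simple and are exactly the fixed points of $\sigma$, with residue $1$ at $P$.
\end{itemize}
Let $Z$ be the union of $\partial X$ and the fixed points $x\neq P$. Note that $w=0$ on $Z$. Let $\mathsf m$ be the complex measure on $Z$ which equals $\Omega/2\pi i$ on $\partial X$ and has mass $-{\rm Res}_x\Omega$ at each such $x$. By the residue theorem, $\int f\,d\mathsf m=f(P)$ for holomorphic $f$.

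On $\mathcal H=L^2(Z,|\mathsf m|)$, consider the symmetric bilinear form
$$B(f,g)=\int f\,(g\circ\sigma)\,d\mathsf m=\langle f,Jg\rangle ,$$
which defines an antiunitary involution $J$. Let $K\subset\mathcal H$ be the Hardy space $H^2(X)$, and let $K^0$ be the subspace of functions vanishing at $P$. On $K$ we have $B(f,g)=f(P)g(P)$.

The $B$-annihilator of $K^0$ is exactly $K$. Indeed, let $g$ annihilate $K^0$. Testing with functions that vanish at all fixed points shows that $\int_{\partial X}g\alpha=0$ for every holomorphic form $\alpha$ on $\bar X$. By Read's converse to Cauchy's theorem [R], $g|_{\partial X}$ is then the boundary value of an $H^2$ function. Testing with the other elements of $K^0$ shows that this function agrees with $g$ on the rest of $Z$.

{\it The potential.} Multiplication by $e^{iz\zeta/2}$ preserves $B$. Put $K_z=e^{iz\zeta/2}K$ and $K_z^0=e^{iz\zeta/2}K^0$. Then $JK_z^0=K_z^\perp$, so $K_z\cap JK_z$ is the line $K_z\ominus K_z^0$.

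Let $\Phi(z)=e^{iz\zeta/2}\varphi_z$ be the vector of this line with $\varphi_z(P)=1$. It depends smoothly on $z$. Since $B(\Phi,\Phi)=1$, we have $J\Phi=\Phi$ and $\|\Phi\|=1$. Moreover,
$$\db\Phi\in K_z^0,\qquad\partial\Phi=J\db\Phi\in K_z^\perp .$$
As $\zeta K^0\subset K$, the operator $\partial$ maps sections of $K_z^0$ to sections of $K_z$. Thus $\partial\db\Phi$ lies in $K_z$ and is fixed by $J$, so it is a multiple of $\Phi$. This means that
$$\Delta\Phi=V\Phi,\qquad V=4\|\partial\Phi\|^2 .$$

For $\gamma\in\Gamma$, the function $\rho_\gamma=\exp\frac i2(s\gamma+h\bar\gamma)$ is single-valued on $\bar X\setminus\{P\}$ and has modulus one on $Z$. Also, $\rho_\gamma e^{-i\gamma\zeta/2}$ is holomorphic on $\bar X$, has no zero, and equals $1$ at $P$. Hence $\Phi(z+\gamma)=\rho_\gamma\Phi(z)$. Similarly, $\Phi(-z)=\Phi(z)\circ\sigma$. So $V$ is periodic and even.

Near $P$ we can write $\Phi=e^{\frac i2(sz+h\bar z)}(1+\xi(z)/s+\cdots)$, with $\xi$ periodic. The equation gives $V=\lim hs-2i\db\xi$. By (\ref{area}), $\int V=\mathcal A(X)/\pi$.

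{\it The index.} Choose uniformly bounded holomorphic functions $m_j$ on $\bar X$ which vanish at the boundary zeros of $h$, at least to the same order as $h$, and tend to $1$ almost everywhere on $Z$. For instance, take products of factors $1-((1+\beta)/2)^j$, where $\beta$ is a proper holomorphic map onto the unit disc [A] sending a given boundary zero to $1$.

Let $u$ be smooth on $T$. We look for a section $f$ of $K_z^0$ with
\begin{equation}\label{dbar}
f(z+\gamma)=\rho_\gamma f(z),\qquad\db f=-m_j\,u\,\db\Phi .
\end{equation}
Locally in $x\in\bar X$, expand
$$u(z)\,\db\varphi_z(x)=e^{\frac i2((s-\zeta)z+h\bar z)}\sum_{\ell\in\Gamma^*}c_\ell(x)\,e^{i\,{\rm Re}(\bar\ell z)} .$$
The $c_\ell$ are holomorphic and vanish at $P$. They are of Hardy class near the boundary, with norms decaying rapidly in $\ell$. To solve (\ref{dbar}), we divide $-m_jc_\ell$ by $\frac i2(h+\ell)$. The local solutions agree, by uniqueness where $h\ne0$ in $\hat T$.

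At each interior zero of $h$, use the branch of $h$ which vanishes there. We obtain a smooth section of $K_z^0$ provided that $c_0$ vanishes to second order at $P$, and to the order of $h$ at every other interior zero. These are $n(X)$ linear conditions on $u$, independent of $j$.

When they hold, put $\psi=u\Phi+f$. The multipliers $\rho_\gamma$ are unitary on $\mathcal H$, so $\int\|\partial\psi\|^2=\int\|\db\psi\|^2$. The component of $\partial\psi$ in $K_z^\perp$ is $u\,\partial\Phi$. Therefore
$$\tfrac14\int V|u|^2\le\int|\db u|^2+\int|u|^2\,\|(1-m_j)\db\Phi\|^2 .$$
Letting $j\to\infty$ gives $Q_V(u)\ge0$. Thus $N(V)\le n(X)$.

If $u$ is even, then $c_0\circ\sigma=-c_0$. The conditions at $x$ and $\sigma x$ are then equivalent. At a fixed zero other than $P$, the order of $h$ is an odd number $2r+1$, and only $r$ conditions remain. Counting also the condition at $P$, we get $N^+(V)\le1+(n(X)-1)/2$. This proves (\ref{model}).

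\paragraph{Proof of Theorems A and B:} Let $\Lambda$ be the right-hand side of the formula in Theorem A.

Let $g=f|dz|^2$ have area one, and put $V_0=(1-\delta)\lambda_k(g)f$ with $0<\delta<1$. The $(k+1)$-st periodic eigenvalue of $\Delta-V_0$ is positive. So $N(V_0,\chi)\le k$ on a sufficiently short segment $I$.

Let $V$ and $i$ be given by Lemma \ref{harm}, and apply Lemma \ref{curve} with $k-i$ in place of $k$. Either $\int V_0\le8\pi k$, or there is a surface $X$ with $n(X)\le k-i$ and
$$\int V_0\le\frac{\mathcal A(X)}\pi+8\pi i\le\frac{\mathcal A(X)}\pi+8\pi\big(k-n(X)\big).$$
Letting $\delta\to0$, we get $\lambda_k^c(T)\le\Lambda$.

Conversely, let $n=n(X)\le k$ and let $V$ be given by the construction. By (\ref{pot}), there are even conformal metrics whose normalized $n$-th eigenvalue is at least $\mathcal A(X)/\pi-o(1)$.

The proof of (\ref{ce}) in [CE] attaches a round sphere at an arbitrary point by a conformal change. If we take this point to be $0$ and use radial cutoffs, even metrics remain even. Attaching $k-n$ spheres in succession gives even metrics with
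$$\lambda_k\cdot{\rm Area}\ge\frac{\mathcal A(X)}\pi+8\pi(k-n)-o(1).$$
Attaching $k$ spheres to a very small flat torus gives $8\pi k-o(1)$. So the supremum over even metrics is at least $\Lambda$. Both theorems follow. \hfill$\Box$

\paragraph{Proof of Theorem C:} On $T_{a,b}$, with $z=x+iy$, put
$$\theta_1=\frac{2\pi y}b,\qquad\theta_2=2\pi\Big(x-\frac{ay}b\Big),\qquad\theta_3=\theta_1+\theta_2,$$
$$(r_1,r_2,r_3)=\frac{(b^2-d,\ 1-a,\ a)}{1+b^2-d}.$$
The map $F=(\sqrt{r_j}\,e^{i\theta_j})_j:T\to\mathbb S^5$ is conformal, with induced metric $4\pi^2|dz|^2/(1+b^2-d)$ (see [Pi]). Direct computation gives
$$W(F)=\pi^2b\Big(\frac{b^2-d}{b^4}+(1-a)\Big(1+\frac{a^2}{b^2}\Big)^2+a\Big(1+\frac{(1-a)^2}{b^2}\Big)^2\Big)=W(a,b).$$
Write $W$ for this number, which is at least $4\pi$. The real part $F^+$ of $F$ is even. Its imaginary part $F^-$ is odd and vanishes only at the four half-periods. Let $\Pi:T\to\mathbb S^2$ be an even holomorphic map of degree two, so that $W(\Pi)=8\pi$.

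By Theorem A, it suffices to prove that the potential of (\ref{model}) satisfies
$$\int V\le2W+8\pi(n-1)\qquad\hbox{when }n=n(X)\le4 .$$
For $n=1$, this follows from (\ref{pot}) and the inequality $\lambda_1^c\le2W$ of [LY].

Even functions descend to $\mathbb S^2$ by $\Pi$. Applying (S), after cutting off $V$ near the half-periods, gives $\int V\le16\pi N^+(V)$. This settles $n=2$ and $n=4$, and also $n=3$ if $N^+\le1$. It remains to prove that
\begin{equation}\label{goal}
N^+(V)\le2\ \hbox{ and }\ N^-(V)\le1\quad\hbox{imply}\quad\int V\le2W+16\pi .
\end{equation}
We construct a sphere-valued test map. Its even coordinates satisfy two orthogonality conditions, and its odd coordinates vanish on a curve which removes the odd negative direction.

{\it Step 1: the curves.} For $e\in\mathbb S^2$ and $|c|<1$, let $\nu(e,c)$ be the lowest Dirichlet eigenvalue of $\Delta-V$ on odd functions in the open set $\{c+e\cdot\Pi>0\}$. The boundary of this set is smooth outside finitely many points, so $\nu$ is continuous. It is strictly decreasing in $c$, by unique continuation, and tends to $+\infty$ as $c\to-1$.

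Hence there is a unique $c=\omega(e)$ with $\nu(e,c)=\nu(-e,-c)$, and $\omega$ is continuous. The two sets are disjoint and $N^-\le1$, so the common value is nonnegative. Extend $\omega$ to $\R^3$ as a positively homogeneous function of degree one. Then, for $e\neq0$,
\begin{equation}\label{odd}
Q_V(u)\ge0\quad\hbox{if $u$ is odd and vanishes on }\{\omega(e)+e\cdot\Pi=0\}.
\end{equation}

{\it Step 2: the family of maps.} Let $Y\eta=(\eta_1F,\eta_2\Pi)\in\R^9$. Split $\R^9=\R^6\oplus\R^3$, where $\R^6$ carries $F^+$ and $\Pi$, and $\R^3$ carries $F^-$. Let $\mathbb B$ be the closed unit ball of $\R^6$.

For $q\in\mathbb B$, let $q''$ be its component in the target of $\Pi$, and put
$$\tau=\big(\sqrt{1-\omega(q'')^2},\ \omega(q'')\big),\qquad v=\tau^\perp,\qquad\xi=\frac{(\tau+Y^Tq)^\perp}{1+q\cdot Y\tau},$$
where $\perp$ denotes rotation by $\pi/2$ in $\R^2$. Since $\tau_1>0$, the denominator can vanish only when $|q|=1$, and then only at half-periods. We have $v\cdot\xi=1$ and $\tau\cdot\xi=-q\cdot Y\xi$. So
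$$G_q=(1-qq^T)^{1/2}\,Y\xi$$
takes its values in $\mathbb S^8$. This map is real analytic off the half-periods. It is nonconstant, since $|dG_q|^2=\xi_1^2|dF|^2+\xi_2^2|d\Pi|^2$.

For $p\in\mathbb B$, compose with a M\"obius transformation:
$$G_{p,q}=p+\frac{\sqrt{1-|p|^2}}{1+p\cdot G_q}\,(1-pp^T)^{1/2}\,G_q .$$
For $|p|=1$ this is the constant $p$. By dominated convergence, $G_{p,q}$ depends continuously on $(p,q)\in\mathbb B\times\mathbb B$ in $L^1$.

The $\R^6$-component $G^+_{p,q}$ is even. The $\R^3$-component is odd, and equals
\begin{equation}\label{minus}
G^-_{p,q}=-\frac{\sqrt{1-|p|^2}\,\big(\omega(q'')+q''\cdot\Pi\big)}{(1+p\cdot G_q)(1+q\cdot Y\tau)}\,F^- .
\end{equation}

Suppose that $|p|,|q|<1$. In $\R^{9,2}$, the boost with velocity $q$ and time direction $\tau$ sends $(Y\xi,\xi)$ to $(G_q,v)$. The boost with velocity $p$ and time direction $v$ sends this to a positive multiple of $(G_{p,q},v)$. Lemma \ref{trace} therefore gives
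\begin{equation}\label{energy}
\int|dG_{p,q}|^2\le2W+16\pi .
\end{equation}
By lower semicontinuity, this holds on all of $\mathbb B\times\mathbb B$.

{\it Step 3: orthogonality.} Let $\phi_0>0$ and $\phi_1$ be the first two even eigenfunctions of $\Delta-V$. Consider the continuous vector field on $\mathbb B\times\mathbb B$ given by
$$\Theta(p,q)=\Big(\int G^+_{p,q}\phi_0,\ \int G^+_{p,q}\phi_1\Big).$$
If $\Theta$ had no zero, Brouwer's theorem would give a boundary point where $\Theta(p,q)=-\kappa(p,q)$ with $\kappa>0$. This is impossible if $|p|=1$, because the first component is then $p\int\phi_0$.

So suppose that $|p|<1$ and $|q|=1$. Then $q\cdot G_q=0$, and
$$q\cdot G_{p,q}=(p\cdot q)\Big(1-\frac{\sqrt{1-|p|^2}}{1+\sqrt{1-|p|^2}}\cdot\frac{p\cdot G_q}{1+p\cdot G_q}\Big),$$
where the second factor is positive. Take the scalar product of $q$ with the first component of $\Theta=-\kappa(p,q)$. This forces $p\cdot q=0$. Then $q\cdot G_{p,q}\equiv0$, and the second component gives $\kappa=0$, a contradiction.

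Thus $\Theta$ vanishes at some $(p,q)$, necessarily with $|p|<1$. Put $G=G_{p,q}$. Since $N^+\le2$, we have $Q_V(G^+)\ge0$. By (\ref{odd}) and (\ref{minus}), $Q_V(G^-)\ge0$; if $q''=0$, then $G^-$ is simply zero. As $|G|=1$, it follows from (\ref{energy}) that
$$\int V\le\int|dG|^2\le2W+16\pi .$$
This is (\ref{goal}). \hfill$\Box$

\end{document}
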